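\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\texp}{\widetilde{\exp}}

\begin{document}

\title[Ramification of higher local fields]
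{Ramification filtration of higher local fields via one deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an $N$-dimensional local field of characteristic $p$, let $\G$ be its absolute Galois group, and let $\G^{(j)}$, $j\in\Q^N$, be the Zhukov--Abrashkin ramification subgroups. We deform the last local parameter of $K$ inside a field of generalized power series. One coefficient of this deformation gives a series $\cF=\sum\cF_\gamma t^{-\gamma}$ over the completed group algebra of $\G$. The main result is that, for every $j>0$, the $\cF_\gamma$ with $\gamma\geqslant j$ generate the kernel of $\F_p[[\G]]\to\F_p[[\G/\G^{(j)}]]$, even as a left ideal. There is no restriction on the dimension, the prime, the period or the nilpotent class. We express the $\cF_\gamma$ through generators of the maximal pro-$p$ quotient of $\G$ and give a Lie form of the answer in class $<p$. We also deduce generators of the ramification subgroups of higher local fields of mixed characteristic.
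\end{abstract}
\maketitle

\section*{Introduction}

Let $K=k((t_N))\dots((t_1))$, where $k$ is a finite field of characteristic $p$, and let $\G$ be the absolute Galois group of $K$. Zhukov \cite{Zh} and Abrashkin \cite{A02,A07} introduced ramification subgroups $\G^{(j)}\subset\G$ indexed by the lexicographically ordered group $\Q^N$. For $N=1$ they are the classical subgroups in the upper numbering. The maximal pro-$p$ quotient of $\G$ is free, and the problem is to locate the subgroups $\G^{(j)}$ in terms of its generators.

For $N=1$, Abrashkin solved this problem in the quotients of nilpotent class $<p$ \cite{A95,A98}. The main theorem of \cite{Def} treats the quotient of period $p$. It obtains each ramification ideal from an action of $\alpha_p$ on an auxiliary Lie algebra, which is constructed separately for each index. The sequel \cite{Def2} treats period $p^m$, and \cite{Diff} interprets the generators through a connection form. Imai \cite{Im} computed the breaks for the unitriangular groups $UT_n(\F_p)$ with $n\leqslant p+2$.

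For $N\geqslant2$, generators of the Galois group in class $<p$ are studied in \cite{A24}. The only explicit non-abelian description of the filtration that we know is \cite{A04}, which treats $N=2$ modulo third commutators. The introduction of \cite{Def} proposes to extend the deformation method to higher local fields.

In this paper we describe the filtration of the whole group $\G$ in every dimension. The steps are as follows.
\medskip

a) We embed $\bar K$ into the field of series $\sum c_\gamma t^\gamma$, $\gamma\in\Q^N$, with well-ordered support.
\smallskip

b) We deform this field by $\Omega:t^{-\gamma}\mapsto(1+x)^{\gamma_N}t^{-\gamma}$, allowing fractional powers of $x$.
\smallskip

c) The coefficient of $x^{1/p}$ in $\Omega$ is a $K$-linear operator $B$. On each finite Galois extension it is a linear combination of automorphisms. After a Frobenius twist this gives a series $\cF=\sum_\gamma\cF_\gamma t^{-\gamma}$ with $\cF_\gamma\in\bar k[[\G]]$.
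\smallskip

d) We compute the leading term of $\cF$ in every finite quotient, using the multiplication table of a Lagrange interpolation basis.
\smallskip

e) We deduce the main result, Theorem \ref{T3.1}: \emph{a vector in a finite $\F_p[\G]$-module is fixed by $\G^{(j)}$ if and only if it is killed by all $\cF_\gamma$ with $\gamma\geqslant j$.}
\medskip

One deformation thus serves all indices and all finite quotients. It also gives generators of $\G^{(j)}$ as a topological group, and not only as a normal subgroup (Corollary \ref{C3.2}).

In Sect.\,\ref{S4} we compute $\cF$ from a Frobenius matrix and obtain a closed formula for $\cF_\gamma$ in the maximal pro-$p$ quotient (Theorem \ref{T4.2}). We then extend the Lie generators of \cite{A95,Def} to all $N$ (Theorem \ref{T4.3}). An example shows that their direct transcription is false for $N=2$ in class $3$. In Sect.\,\ref{S5} we show that in mixed characteristic each ramification subgroup is generated by two subgroups of the kind just described (Theorem \ref{T5.2}).

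Detecting ramification by deforming a local parameter is the idea of \cite{Def}, and the formalism of Sect.\,\ref{S4} is Abrashkin's Artin--Schreier theory. Expansions of algebraic elements in generalized power series are classical, cf.\,\cite{Ke}. We do not prove an analogue of the uniform truncation bounds of \cite[Sect.\,5]{Def}, although each $\cF_\gamma$ is a finite sum in each finite quotient. In mixed characteristic we do not give a presentation of $\G$ itself.
\medskip

{\bf Notation.} We write $\G_F$ for the absolute Galois group of a field $F$, and $\sigma$ for the $p$-th power map. If $V=\varprojlim V'$ is a profinite $\F_p$-space and $C$ is an $\F_p$-algebra, then $V_C=\varprojlim V'\otimes C$. Operators on $C$ act on $V_C$ through the second factor. The \emph{coordinates} of $y\in V_{\bar k}$ are the elements $(\mathrm{id}\otimes\lambda)y\in V$, where $\lambda\in\Hom_{\F_p}(\bar k,\F_p)$. All modules and homomorphisms are continuous.

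\section{Preliminaries}\label{S1}

\subsection{Higher local fields}\label{S1.1}
Let $K$ be an $N$-dimensional local field, $N\geqslant1$, with first residue field of characteristic $p$ and finite last residue field $k$. Fix local parameters $t_1,\dots,t_N$ such that $t_1,\dots,t_{N-1}$ are local parameters of the subfield $K_c$ of $(N-1)$-dimensional constants. Let $v:\bar K^*\to\Q^N$ be the valuation for which the $v(t_i)$ form the standard basis. Put
$$\epsilon=v(t_N),\qquad \ell(\gamma)=\gamma_N,\qquad \Lambda=\ell^{-1}(\Z)=\Q^{N-1}\times\Z .$$

Let $M=K\bar K_c$. For $N=1$ we take for $M$ the maximal unramified extension of $K$. The field $M$ is henselian, with residue field $\bar k$ and value group $\Lambda$. The least positive element of $\Lambda$ is $\epsilon$.

By the higher version of Epp's theorem \cite[Theorem 1]{A07}, any $N$-dimensional local field with a subfield of constants admits parameters of the above kind after a finite extension of the constants. Such an extension does not change $M$, so our assumption on the parameters loses no generality. The same theorem gives the following fact, on which the ramification theory rests.
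\medskip

{\it Every extension $L/M$ of finite degree $n$ has a generator $s$ with $v(s)=\epsilon/n$.}

\subsection{Ramification subgroups}\label{S1.2}
We recall the definitions from \cite{A02} and \cite[Sect.\,3]{A07}. All indices are measured by the fixed valuation $v$, so no ramification index appears in the formulas.

Let $L/M$ be finite and separable. For an $M$-embedding $g:L\to\bar K$ put $i(g)=v(g(s)/s-1)$. In an expansion $y=\sum_{m<n}y_ms^m$ with $y_m\in M$, the non-zero terms have distinct valuations. Hence
\begin{equation}\label{E1.1}
v(g(y)/y-1)\geqslant i(g)\qquad\text{for all }y\in L^*,
\end{equation}
and $i(g)$ does not depend on $s$. The Herbrand function
$$\varphi_{L/M}(i)=\sum_g\min\{i,i(g)\}$$
is an increasing bijection of $\Q^N_{\geqslant0}$. The ramification subgroups $\G^{(j)}=\G_K^{(j)}\subset\G_M$ are closed normal subgroups of $\G=\G_K$, and they are pro-$p$ for $j>0$. As in dimension one \cite[Appendice]{De}, they have the following properties.
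\smallskip

R1) The $\G^{(j)}$-orbit of the inclusion $L\to\bar K$ consists of the $g$ with $\varphi_{L/M}(i(g))\geqslant j$. For Galois extensions this is the definition.
\smallskip

R2) Herbrand functions compose in towers, and the filtration of $\G_L$ satisfies $\G_L^{(i)}=\G_L\cap\G^{(\varphi_{L/M}(i))}$.
\smallskip

The full filtration of \cite{A02} also has terms indexed by $\Q^m$ with $m<N$. These are preimages of ramification subgroups of the field of $m$-dimensional constants, so our results in dimension $m$ describe them too.

For a Galois extension $L/M$ with group $G\neq1$, set
\begin{equation}\label{E1.2}
d=\sum_{g\neq1}i(g),\qquad i^*=\max_{g\neq1}i(g),\qquad r=d+i^*=\varphi_{L/M}(i^*).
\end{equation}
For $G=1$ set $d=r=0$. Then $r$ is the \emph{largest break}: for $j>0$, the image of $\G^{(j)}$ in $G$ is trivial exactly when $j>r$. If $r>0$, then $d<r$, and the image of $\G^{(r)}$ is the normal $p$-subgroup
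$$H=\{g\in G\mid i(g)\geqslant i^*\}.$$

\subsection{Generalized power series}\label{S1.3}
From here until Sect.\,\ref{S5} we assume $K=k((t_N))\dots((t_1))$. Let $\KK$ be the field of series $\sum c_\gamma t^\gamma$ with $c_\gamma\in\bar k$ and well-ordered support in $\Q^N$. It is algebraically closed \cite{Po}, and we take $\bar K\subset\KK$.

Let $\MM\subset\KK$ be the henselian subfield of series supported on $\Lambda$. Since the series with support in $\Q^{N-1}\times0$ form an algebraically closed field, $M\subset\MM$. The two fields have the same value group, so Sect.\,\ref{S1.1} shows that every finite extension of $M$ is linearly disjoint from $\MM$.

A family of series is \emph{summable} if the union of the supports is well-ordered and each exponent occurs in only finitely many members. Put
$$\Z_N^+(p)=\{a\in\Z^N\setminus p\Z^N\mid a>0\},\qquad
\Lambda^+(p)=\{a\in\Lambda\mid a>0,\ p\nmid\ell(a)\}.$$
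Let $K^-\subset K$, resp.\ $\MM^-\subset\MM$, consist of the series in the monomials $t^{-a}$ with $a\in\Z_N^+(p)$, resp.\ $a\in\Lambda^+(p)$. Fix $\alpha_0\in k$ of trace $1$ over $\F_p$.

\begin{Lem}\label{L1.1}
{\rm a)} Suppose that $S\subset\Q^N_{>0}$ contains no infinite strictly increasing sequence. For fixed $m$, the monomials $t^{-(a_1p^{n_1}+\dots+a_mp^{n_m})}$, indexed by $a_i\in S$ and $n_i\in\Z_{\leqslant0}$, form a summable family.

{\rm b)} $K=(\sigma-1)K\oplus\F_p\alpha_0\oplus K^-$ and $\MM=(\sigma-1)\MM+\MM^-$.
\end{Lem}

\begin{proof}
a) An infinite sequence of distinct indices has a subsequence along which every $a_i$ and every $n_i$ is non-increasing. Along it, $\sum a_ip^{n_i}$ strictly decreases.

b) If $v(y)>0$, the powers of $y$ are summable and $y=(\sigma-1)(-\sum_{n\geqslant0}\sigma^ny)$. A term $ct^{-ap^n}$ with $a>0$ is congruent to $\sigma^{-n}(c)t^{-a}$ through a telescoping sum. By a), this reduction can be made in all terms at once. Over $K$ it remains to reduce the constant term. Over $\MM$ the remaining terms have $\ell=0$ and lie in an algebraically closed subfield. The first sum is direct because $v(y^p-y)\in p\Z^N$ whenever $y\in K$ and $v(y)<0$.
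\end{proof}

\section{The deformation $\Omega$ and the series $\cF$}\label{S2}

\subsection{The deformation}\label{S2.1}
Put $R=\bigcup_m\bar k[[x^{1/p^m}]]$. For $c\in\Q$ define $(1+x)^c=(1+x^{1/p^m})^{p^mc}$, where $m$ is such that $p^mc\in\Z_p$. If $c=\sum c_ip^i$ is the $p$-adic expansion, then $(1+x)^c=\prod_i(1+x^{p^i})^{c_i}$, and the coefficient of $x^{p^i}$ is $c_i$. Write $\langle c\rangle=c_0\in\F_p$. For $c\in\Z[1/p]$ we have $\langle c\rangle=\lfloor c\rfloor\bmod p$.

Let $\cR\supset\KK$ be the domain of series in $t$ with coefficients in $R$ and well-ordered support in $\Q^N$. We denote its $t$-adic valuation by $v$. Each element of $\cR$ is a formal linear combination of monomials $t^{-\gamma}x^\mu$ with $\mu\in\Z[1/p]_{\geqslant0}$, and $\sigma$ acts term by term. Let $\cR_0\subset\cR$ be the subring in which only integral powers of $x$ occur.

Define a ring homomorphism
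$$\Omega:\KK\to\cR,\qquad \sum c_\gamma t^{-\gamma}\mapsto\sum c_\gamma(1+x)^{\ell(\gamma)}t^{-\gamma}.$$
It preserves $v$, and the coefficient of $x^0$ in $\Omega(y)$ is $y$. Moreover,
\begin{equation}\label{E2.1}
\Omega(y)-y\in x\cR_0\qquad\text{for }y\in\MM .
\end{equation}
Modulo $x$, one may view $\Omega$ as an action of the group scheme $\varprojlim\mu_{p^m}$ that fixes $\MM$. It takes the place of the $\alpha_p$-actions of \cite{Def}.

Let $B(y)\in\KK$ be the coefficient of $x^{1/p}$ in $\Omega(y)$. By \eqref{E2.1}, the operator $B$ is $\MM$-linear. It and its twist $\delta=\sigma B\sigma^{-1}$ act term by term:
$$B(t^{-\gamma})=\langle p\ell(\gamma)\rangle t^{-\gamma},\qquad \delta(t^{-\gamma})=\langle\ell(\gamma)\rangle t^{-\gamma}.$$

\subsection{The elements $\cF_\gamma$}\label{S2.2}
Let $L/M$ be a finite Galois extension with group $G$. The elements of $G$ form a $\KK$-basis of $\Hom_M(L,\KK)$. So there are unique $c_g\in\KK$ such that
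\begin{equation}\label{E2.2}
B(y)=\sum_{g\in G}c_g\,g(y)\qquad\text{for all }y\in L.
\end{equation}
By uniqueness, the elements $\sum c_g^p\,g\in\KK[G]$ are compatible as $L$ grows. Their limit is the series
$$\cF=\sum_{\gamma\in\Q^N}\cF_\gamma t^{-\gamma},\qquad \cF_\gamma\in\F_p[[\G_M]]_{\bar k}\subset\F_p[[\G]]_{\bar k}.$$

\begin{Prop}\label{P2.1}
Let $r$ be the largest break of $L/M$.

{\rm a)} If $\gamma>r$, the image of $\cF_\gamma$ in $\bar k[G]$ is zero.

{\rm b)} If $r>0$, the image of $\cF_r$ has the form $\sum_{g\in H}u_g\,g$. Here $\sum u_g=0$, and $\sum u_g\chi(g)\neq0$ for every non-zero homomorphism $\chi:H\to\F_p$.
\end{Prop}

The proof occupies the rest of this section.

\subsection{The Lagrange basis}\label{S2.3}
Let $n=|G|$, choose $s$ as in Sect.\,\ref{S1.1}, and put $s_g=g(s)$. Write
$$P(X)=\prod_g(X-s_g)=X^n+a_{n-1}X^{n-1}+\dots+a_0\in M[X].$$
We have $v(a_0)=\epsilon$, and $v(a_m)\geqslant\epsilon$ for all $m<n$ because these valuations are positive. Also
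\begin{equation}\label{E2.3}
v(s_g-s_h)=\frac\epsilon n+i(h^{-1}g),\qquad v(P'(s_g))=\frac{n-1}n\,\epsilon+d .
\end{equation}

Evaluate the Lagrange polynomials at $\theta=\Omega(s)$:
$$\psi_g=\prod_{h\neq g}\frac{\theta-s_h}{s_g-s_h}\in\cR .$$
Then $v(\psi_g)\geqslant-d$ and $\sum_g\psi_g=1$. The coefficient of $x^0$ in $\psi_g$ is $1$ for $g=1$ and $0$ otherwise.

Let $y=T(s)$ with $T\in M[X]$ and $\deg T<n$. By \eqref{E2.1} and interpolation,
$$\Omega(y)\equiv T(\theta)=\sum_gg(y)\psi_g\pmod{x\cR}.$$
Therefore \emph{$c_g$ is the coefficient of $x^{1/p}$ in $\psi_g$}. If $r=0$, then $d=0$, so $v(c_g)\geqslant0$ and the proposition holds. From now on we assume $r>0$.

Applying $\Omega$ to $P(s)=0$ gives
$$P(\theta)=xa_0w,\qquad w=Q(\theta),\qquad Q(X)=\sum_{m<n}\frac{a_m-\Omega(a_m)}{xa_0}\,X^m .$$
The coefficients of $Q$ lie in $\cR_0$ and have valuation $\geqslant0$. Since $v(\theta)>0$ and $\Omega(t^\epsilon)=(1+x)^{-1}t^\epsilon$, we have
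\begin{equation}\label{E2.4}
v\bigl(w-(1+x)^{-1}\bigr)>0 .
\end{equation}
The identity $(\theta-s_g)\psi_g=P(\theta)/P'(s_g)$, interpolation for $Q$, and partial fractions now give
\begin{align}
\theta\psi_g&=s_g\psi_g+\frac{xa_0}{P'(s_g)}\sum_hQ(s_h)\psi_h,\label{E2.5}\\
\psi_g\psi_h&=\frac{xa_0w}{s_g-s_h}\left(\frac{\psi_g}{P'(s_h)}-\frac{\psi_h}{P'(s_g)}\right)\qquad(g\neq h).\label{E2.6}
\end{align}
By \eqref{E2.3}, the scalars in these formulas satisfy $v(a_0/P'(s_g))>-r$ and
\begin{equation}\label{E2.7}
v\left(\frac{a_0}{(s_g-s_h)P'(s_h)}\right)=-d-i(h^{-1}g)\geqslant-r .
\end{equation}

\subsection{The support of $\psi_g$}\label{S2.4}
Call a monomial $t^{-\gamma}x^\mu$ \emph{admissible} if $\gamma\leqslant\mu r$. The elements of $\cR$ with only admissible monomials form a subring $\cS$. It contains every $y$ with $v(y)\geqslant0$, and every $xy$ with $v(y)\geqslant-r$. Put $\cS_0=\cS\cap\cR_0$.

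\begin{Lem}\label{L2.2}
The module $\cN=\sum_g\cS_0\psi_g$ is a subring of $\cR$.
\end{Lem}

\begin{proof}
By \eqref{E2.5} we have $\theta\cN\subset\cN$. Since $Q\in\cS_0[X]$, also $w\cN\subset\cN$. Then \eqref{E2.6} and \eqref{E2.7} give $\psi_g\psi_h\in\cN$ for $g\neq h$. Finally, $\psi_g^2=\psi_g-\sum_{h\neq g}\psi_g\psi_h$.
\end{proof}

\begin{Lem}\label{L2.3}
All $\psi_g$ belong to $\cS$.
\end{Lem}

\begin{proof}
Suppose that an inadmissible monomial $t^{-\gamma}x^\mu$ occurs in some $\psi_g$. Then $\mu\neq0$, because the coefficient of $x^0$ is $0$ or $1$. Also $\mu<1$, because $\mu r<\gamma\leqslant d<r$. So $\mu$ is not an integer. Choose $g$ and the monomial so that the denominator of $\mu$ is as small as possible.

The inadmissible monomial $t^{-p\gamma}x^{p\mu}$ occurs in $\psi_g^p$, which lies in $\cN$ by Lemma \ref{L2.2}. It is therefore the product of a monomial from $\cS_0$ and a monomial $t^{-\gamma'}x^{\mu'}$ of some $\psi_h$. The second factor must be inadmissible, and $\mu'\equiv p\mu\pmod\Z$. So $\mu'$ has a smaller denominator than $\mu$, a contradiction.
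\end{proof}

It follows that $v(c_g)\geqslant-r/p$. This proves part a) of Proposition \ref{P2.1}.

\subsection{The leading term}\label{S2.5}
For $y\in\cS$, let $\bar y$ be the sum of the terms of $y$ with $\gamma=\mu r$. It is a series in $\xi=t^{-r}x$, and $y\mapsto\bar y$ is a ring homomorphism from $\cS$ to the domain $\cR$. The coefficient $u_g$ of $t^{-r}$ in $c_g^p$ is the $p$-th power of the coefficient of $\xi^{1/p}$ in $\bar\psi_g$. Since $\sum c_g=B(1)=0$, we have $\sum u_g=0$.

By \eqref{E2.4}, $\bar w=1$. Also $\bar\psi_1\neq0$, since its constant term is $1$. If $g\notin H$ and $h=1$, the inequality in \eqref{E2.7} is strict. Then \eqref{E2.6} gives $\bar\psi_g\bar\psi_1=0$, so $\bar\psi_g=0$ and $u_g=0$.

For $g\in H$, let $\beta(g)\in\bar k$ be the residue class of $t^{-r}(s_g-s)P'(s)/a_0$. It is non-zero for $g\neq1$. From \eqref{E1.1} and the identity
$$s_{gh}-s=g(s_h-s)+(s_g-s)$$
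we see that $\beta:H\to\bar k$ is an injective homomorphism. By \eqref{E1.1}, the quotient $P'(s_g)/P'(s)$ has residue class $1$. So \eqref{E2.6} yields
$$\beta(g)\,\bar\psi_g\bar\psi_1=\xi\,(\bar\psi_g-\bar\psi_1)\qquad(g\in H).$$
Put $z=\xi/\bar\psi_1$ in the fraction field of $\cR$. Then $\bar\psi_g=\xi/(z-\beta(g))$.

The polynomial $A(X)=X\prod_{g\in H\setminus\{1\}}(1-X/\beta(g))$ is additive, so $A'=1$. The relation $\sum\bar\psi_g=1$ becomes $\xi A'(z)/A(z)=1$, that is, $A(z)=\xi$.

Let $\chi:H\to\F_p$ be a non-zero homomorphism. Then
$$y:=\sum_{g\in H}\chi(g)\bar\psi_g=Y(z),\qquad\text{where}\quad Y(X)=\sum_{g\in H}\chi(g)\frac{A(X)}{X-\beta(g)} .$$
Here $Y$ is the unique polynomial of degree $<|H|$ with $Y(\beta(g))=\chi(g)$ for all $g\in H$. A suitable multiple of the additive polynomial $\prod_{\chi(g)=0}(X-\beta(g))$ takes these values, so $\deg Y=|H|/p$. Hence $Y^p-Y$ has degree $|H|$ and vanishes on $\beta(H)$. It therefore equals $\kappa A$ for some $\kappa\in\bar k^*$, and
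$$y^p-y=\kappa\,\xi .$$
The monomial $\xi$ does not occur in $y$, because $v(y)\geqslant-d>-r$. Comparing the coefficients of $\xi$, we get $\sum\chi(g)u_g=\kappa\neq0$. This completes the proof of Proposition \ref{P2.1}.\qed

\section{Application to the ramification filtration}\label{S3}

\subsection{The main result}

\begin{Thm}\label{T3.1}
Let $K$ be an $N$-dimensional local field of characteristic $p$, and let $j\in\Q^N$, $j>0$. Let $V$ be a finite $\F_p[\G_M]$-module, for example a finite $\F_p[\G]$-module. A vector $m\in V$ is fixed by $\G^{(j)}$ if and only if
$$\cF_\gamma\,m=0\ \text{ in }V_{\bar k}\quad\text{for all }\gamma\geqslant j .$$
\end{Thm}

\begin{proof}
We may assume that $m$ generates $V$. Let $G=\Gal(L/M)$ be the image of $\G_M$ in $\operatorname{Aut}V$, with largest break $r$. A normal subgroup of $G$ that fixes $m$ is trivial. So $\G^{(j)}$ fixes $m$ exactly when $r<j$. In that case Proposition \ref{P2.1}a) gives the required vanishing.

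Suppose $r\geqslant j$. We show that $\cF_rm\neq0$. Let $J$ be the augmentation ideal of $\F_p[H]$. Then $Jm\neq0$, and $J$ is nilpotent. So there is a non-zero linear form $\lambda:Jm\to\F_p$ that vanishes on $J^2m$. The function $\chi(g)=\lambda((g-1)m)$ is a non-zero homomorphism on $H$. By Proposition \ref{P2.1}b),
$$\lambda(\cF_rm)=\lambda\Bigl(\sum_{g\in H}u_g(g-1)m\Bigr)=\sum_{g\in H}u_g\chi(g)\neq0 .\qedhere$$
\end{proof}

\subsection{Ramification ideals}
Let $\cI^{(j)}$ be the kernel of the map $\F_p[[\G]]\to\F_p[[\G/\G^{(j)}]]$, so that $\G^{(j)}=\G\cap(1+\cI^{(j)})$. Let $\mathcal J$ be the augmentation ideal of $\F_p[[\G]]$.

\begin{Cor}\label{C3.2}
Let $j>0$.

{\rm a)} The coordinates of the $\cF_\gamma$ with $\gamma\geqslant j$ generate $\cI^{(j)}$ as a closed left ideal.

{\rm b)} The quotient $\cI^{(j)}/\mathcal J\cI^{(j)}$ is the Frattini quotient of $\G^{(j)}$. Any lifts to $\G^{(j)}$ of the classes of these coordinates generate $\G^{(j)}$ topologically.
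\end{Cor}

\begin{proof}
a) Let $I$ be an open left ideal. Apply Theorem \ref{T3.1} to the vector $1$ in $\F_p[[\G]]/I$. It shows that $I\supset\cI^{(j)}$ if and only if $I$ contains all the coordinates. Every closed left ideal is an intersection of open ones.

b) Let $J$ be the augmentation ideal of $\F_p[[\G^{(j)}]]$. The algebra $\F_p[[\G]]$ is topologically free over $\F_p[[\G^{(j)}]]$. So $\cI^{(j)}$ is the module induced from $J$, and $\cI^{(j)}/\mathcal J\cI^{(j)}=J/J^2$. This is the Frattini quotient of the pro-$p$ group $\G^{(j)}$. By a), the classes of the coordinates span a dense subspace of it.
\end{proof}

\section{Explicit generators}\label{S4}

\subsection{Frobenius matrices}\label{S4.1}
Let $A$ be a finite $\F_p$-algebra, for example a matrix algebra, and let $\rho:\G_M\to A^*$ be a homomorphism. By Hilbert's Theorem 90 there is an invertible $f\in A\otimes M^{sep}$ with $g(f)=f\rho(g)$ for all $g$. It satisfies $\sigma f=Ef$, where $E\in A_M^*$ is the Frobenius matrix of $\rho$.

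\begin{Prop}\label{P4.1}
Put $W=\sigma f$. Then
\begin{equation}\label{E4.1}
\rho(\cF)=W^{-1}\delta(W).
\end{equation}
The right-hand side does not change if $f$ is replaced by $yf$ with $y\in A_\MM^*$. For $j>0$, the group $\rho(\G^{(j)})$ is trivial if and only if $v(W^{-1}\delta(W))>-j$.
\end{Prop}

\begin{proof}
By \eqref{E2.2}, $f^{-1}B(f)=\sum c_g\rho(g)$. The left-hand side is unchanged under $f\mapsto yf$, because $B$ is $\MM$-linear. Applying $\sigma$ gives \eqref{E4.1}. The last claim is Theorem \ref{T3.1} for $V=A$ and $m=1$.
\end{proof}

\subsection{The maximal $p$-extension}\label{S4.2}
Let $\G(p)$ be the maximal pro-$p$ quotient of $\G$. Put $\mathcal V=\Hom(K/(\sigma-1)K,\F_p)$, and let $\mathcal A$ be the completed tensor algebra of this profinite space. Lemma \ref{L1.1}b) gives a section $K/(\sigma-1)K\to K$. We regard it as an element
$$e=\alpha_0D_0+\sum_{a\in\Z^+_N(p)}D_at^{-a}\in\mathcal V_K,\qquad D_0\in\mathcal V,\quad D_a\in\mathcal V_k .$$
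The element $D_0$ and the coordinates of the $D_a$ generate $\mathcal A$ topologically.

Choose $f_0\in\mathcal A_{\bar k}$ with constant term $1$ such that $\sigma f_0=(1+\alpha_0D_0)f_0$. For $n\in\Z$ put
$$X_{an}=\sigma^n\bigl(\sigma(f_0)^{-1}D_af_0\bigr),\qquad E'=1+\sum_aX_{a0}t^{-a},$$
and let
$$f=f_0\cdot\sigma^{-1}(E')\,\sigma^{-2}(E')\cdots .$$
In each finite quotient of $\mathcal A$, the expansion of this product is summable by Lemma \ref{L1.1}a).

We have $\sigma f=(1+e)f$. This equation is \'etale, so $f\in\mathcal A_{K^{sep}}$, and $\eta(g)=f^{-1}g(f)$ is a homomorphism $\G(p)\to\mathcal A^*$. In degree one it is the Artin--Schreier isomorphism from the Frattini quotient of $\G(p)$ to $\mathcal V$. Since $\G(p)$ is a free pro-$p$ group \cite[II.2.2]{Se}, $\eta$ extends to an isomorphism $\F_p[[\G(p)]]\simeq\mathcal A$.

\begin{Thm}\label{T4.2}
For every $\gamma$,
$$\eta(\cF_\gamma)=\sum(-1)^u\,\bigl\lfloor\ell(a_{u+1})p^{n_{u+1}}+\dots+\ell(a_m)p^{n_m}\bigr\rfloor\,X_{a_1n_1}\cdots X_{a_mn_m}.$$
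The sum is taken over all $0\leqslant u<m$, $a_i\in\Z_N^+(p)$ and $n_i\in\Z$ such that
$$n_1\leqslant\dots\leqslant n_u\leqslant0,\qquad 0\geqslant n_{u+1}>\dots>n_m,\qquad \sum_ia_ip^{n_i}=\gamma .$$
For $j>0$, let $I^{(j)}\subset\mathcal A$ be the closed left ideal generated by the coordinates of these elements for $\gamma\geqslant j$. Then $I^{(j)}$ is two-sided, and
$$\eta(\G^{(j)})=\eta(\G)\cap(1+I^{(j)}).$$
\end{Thm}

\begin{proof}
The constant factor $f_0$ cancels in \eqref{E4.1}, so we may take $W=E'\sigma^{-1}(E')\sigma^{-2}(E')\cdots$. Then $W$ is the sum of the terms
$$X_{a_1n_1}\cdots X_{a_mn_m}\,t^{-\sum a_ip^{n_i}}$$
with $0\geqslant n_1>\dots>n_m$. Its inverse is the sum of such terms with $n_1\leqslant\dots\leqslant n_m\leqslant0$, taken with the sign $(-1)^m$. Multiplying $W^{-1}$ by $\delta(W)$ gives the formula. The remaining claims follow from Corollary \ref{C3.2}a).
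\end{proof}

\subsection{Nilpotent class $<p$}\label{S4.3}
Let $\fL$ be a finite Lie $\F_p$-algebra of nilpotent class $<p$, and let $G(\fL)$ be its Campbell--Hausdorff group. Let $A$ be the enveloping algebra of $\fL$ modulo the $p$-th power of its augmentation ideal, and let $J\subset A$ be the image of that ideal. We use the following facts from \cite[Sect.\,1.2--1.3]{Def}.
\smallskip

--- The Lie algebra $\fL$ embeds into $A$, and the truncated exponential $\texp$ embeds $G(\fL)$ into $A^*$.

--- The normal subgroups of $G(\fL)$ are the ideals of $\fL$.

--- For a homomorphism $\rho:\G_M\to G(\fL)$, the element $f$ of Sect.\,\ref{S4.1} can be chosen in $\texp(\fL\otimes M^{sep})$.
\smallskip

Let $\rho$ be surjective. Apply Lemma \ref{L1.1}b) along the lower central series of $\fL$. After multiplying $f$ on the left by an element of $\texp(\fL_\MM)$, we obtain
\begin{equation}\label{E4.2}
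\sigma f=Ef,\qquad E=\texp(e),\qquad e=\sum_{a\in\Lambda^+(p)}D_at^{-a},\quad D_a\in\fL_{\bar k}.
\end{equation}
Then $f=\sigma^{-1}(E)\sigma^{-2}(E)\cdots c$ for some $c\in\texp(\fL)$. Replacing $f$ by $c^{-1}f$ conjugates $e$, so we may assume $c=1$.

Put $D_{an}=\sigma^nD_a$. For $\bar n=(n_1,\dots,n_m)$, let $\bar n!$ be the product of the factorials of the multiplicities of its entries. Define
$$\cF^0_\gamma=\sum\frac{\ell(a_1)}{\bar n!}\,[\dots[D_{a_1n_1},D_{a_2n_2}],\dots,D_{a_mn_m}]\in\fL_{\bar k}.$$
The sum is taken over $1\leqslant m<p$, $a_i\in\Lambda^+(p)$ and $0=n_1\geqslant\dots\geqslant n_m$ with $\sum a_ip^{n_i}=\gamma$. For $N=1$ these are the elements of \cite[Sect.\,4.2]{Def}, without truncation and without the unramified generator, which is not needed over $\bar k$.

\begin{Thm}\label{T4.3}
For $j>0$ we have $\rho(\G^{(j)})=G(\fL^{(j)})$, where $\fL^{(j)}$ is the $\F_p$-linear span of the coordinates of the $\cF^0_\gamma$ with $\gamma\geqslant j$.
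\end{Thm}

\begin{proof}
For $y\in\MM$ and $z\in\KK$ we have $\delta(yz)=\delta(y)z+y\delta(z)$. As $W=Ef$, formula \eqref{E4.1} becomes
\begin{equation}\label{E4.3}
\rho(\cF)=\cF^0+f^{-1}\delta(f),\qquad\text{where}\quad\cF^0=f^{-1}E^{-1}\delta(E)f .
\end{equation}
The usual formulas for the derivative of an exponential and for conjugation by an exponential give $\cF^0=\sum\cF^0_\gamma t^{-\gamma}$.

The span $\fL^{(j)}$ is the smallest subspace modulo which $v(\cF^0)>-j$. The group $\G_\MM$ preserves $v$ and maps onto $\G_M$. Its element $g$ acts on $\cF^0$ as conjugation by $\rho(g)^{-1}$. So $\fL^{(j)}$ is stable under conjugation by $G(\fL)$, and hence is an ideal.

By passing to quotients of $\fL$ and using Proposition \ref{P4.1}, it remains to show that
$$v(\rho(\cF))>-j\iff v(\cF^0)>-j .$$
By \eqref{E4.3}, it is enough to show that each of these conditions implies $v(f^{-1}\delta(f))>-j$. Assume one of them.

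For $a>0$, let $\wt(a)$ be the least integer $h$ with $a<hj$, or $\infty$ if there is none. This function is monotone and subadditive. We claim that $D_a\in J_{\bar k}^{\wt(a)}$, where $J^\infty=0$.

For $a<j$ this is clear. For $a\geqslant j$, the coefficient of $t^{-a}$ in the series under consideration vanishes. Its only linear term is $\ell(a)D_a$, because $a'p^n=a$ with $a,a'\in\Lambda^+(p)$ forces $n=0$. So $D_a$ is a linear combination of products $D_{a_1n_1}\cdots D_{a_mn_m}$ with $m\geqslant2$ and $\sum a_i\geqslant a$. For these products and any $h\geqslant1$,
$$\sum_i\min\{h,\wt(a_i)\}\geqslant\min\{h+1,\wt(a)\}.$$
Induction on $h$ gives $D_a\in J_{\bar k}^{\min\{h,\wt(a)\}}$ for all $h$, which proves the claim.

Finally, the coefficient of $t^{-\gamma}$ in $f^{-1}\delta(f)$ is a combination of products $D_{a_1n_1}\cdots D_{a_mn_m}$ with all $n_i\leqslant-1$ and $\sum a_ip^{n_i}=\gamma$. If $\gamma\geqslant j$, then $\sum a_i\geqslant pj$. Each such product then lies in $J^p_{\bar k}=0$.
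\end{proof}

\begin{remark}
In dimension one the term with $\ell(a)=0$ may be left in $e$, as in \cite{Def}. For $N=2$ this gives a wrong answer already in class $3$. Let $p\geqslant5$, and work over $\F_p[Z_1,Z_2]/(Z_1^2,Z_2^2)$. Put
$$y=t_1^{-1},\qquad z=y^{1/p}+y^{1/p^2},\qquad Z=t_2^{-1}Z_1+t_2^{1-p}Z_2,$$
$$e=\begin{pmatrix}Z&y-(z^p+z)Z/2\\0&0\end{pmatrix}.$$
Apart from the term $y$, all exponents of $e$ lie in $-\Lambda^+(p)$.

Multiply $f$ on the left by $\left(\begin{smallmatrix}1&-z\\0&1\end{smallmatrix}\right)$. This changes neither $\rho(\cF)$ nor the series $\cF^0$ of \eqref{E4.3}. The upper right entry of $E$ becomes
$$\Bigl(1+\frac Z2+\frac{Z^2}6\Bigr)y^{1/p^2}-\frac{(z^p-z)Z^2}{12}=-\frac16\,t_1^{-1}t_2^{-p}Z_1Z_2+O\bigl(t_1^{-1/p^2}\bigr).$$
The first term on the right gives a central factor of $E$, and it is killed by $\delta$. So $\cF^0$ has a pole of order at most $1/p^2$ in $t_1$. But $f^{-1}\delta(f)$ has the leading term $-\frac16t_1^{-1/p}t_2^{-1}Z_1Z_2$ in its upper right entry. The largest break is therefore $(1/p,1)$, and $\cF^0$ does not detect it.
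\end{remark}

\section{Fields of mixed characteristic}\label{S5}

In this section $K$ is as in Sect.\,\ref{S1.1} and has characteristic $0$.

\subsection{The Kummer tower}\label{S5.1}
Choose compatible $p^n$-th roots of the parameters. Put $K_n=K(t_1^{1/p^n},\dots,t_N^{1/p^n})$ and $M_n=MK_n=M(t_N^{1/p^n})$, and let $K_\infty$ and $M_\infty$ be the unions of these towers. Let $v^1$ be the first coordinate of $v$, and let $O\subset\bar K$ be its valuation ring. For $y\in O^\flat=\varprojlim_\sigma O/t_1$, let $y^{(n)}\in O$ be a lift of the $n$-th component of $y$.

We use the field of norms \cite{Sch} in the following form, cf.\ also \cite[Theorem 3.7]{Scho}. Put $t_i^\flat=(t_i^{1/p^n})_n$ and $\cK=k((t_N^\flat))\dots((t_1^\flat))$. Then:
\smallskip

--- the fraction field of $O^\flat$ is the completed algebraic closure of $\cK$;

--- if $y\in\cK\cap O^\flat$, then $y^{(n)}$ can be chosen in $K_n$;

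--- the action on $O^\flat$ identifies $\G_{K_\infty}$ with $\G_\cK$.
\smallskip

The valuation of $\bar\cK$ is given on $O^\flat$ by $v(y)=p^nv(y^{(n)})$ for $n\gg0$.

Let $\cM$ be the analogue of $M$ for $\cK$. Applying the same facts to the field of constants gives $\G_\cM=\G_{M_\infty}$. Any $y\in\cM\cap O^\flat$, multiplied by a suitable power of $t_1^\flat$, is a finite sum of products of integral elements of $\cK$ and integral constants. So, for $n\gg0$, the element $y^{(n)}$ is congruent modulo $t_1^{1/2}$ to an element of $M_n$.

Put
$$\Phi(i)=\min_{a\in\Z_{\geqslant0}}\bigl(a\,v(p)+i/p^a\bigr).$$
The minimum exists because $v^1(p)>0$, and $\Phi$ is an increasing bijection of $\Q^N_{\geqslant0}$. Compatibility of the field of norms with ramification goes back to Fontaine and Wintenberger, and to \cite{A07} in higher dimensions. We prove the case that we need.

\begin{Prop}\label{P5.1}
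For $i>0$ we have $\G_\cK^{(i)}=\G_{M_\infty}\cap\G_K^{(\Phi(i))}$.
\end{Prop}

\begin{proof}
Let $L/M$ be a finite Galois extension. Let $\mathcal L/\cM$ correspond to $LM_\infty/M_\infty$, with group $\Delta$ of order $m$. Choose $s\in\mathcal L$ with $v(s)=\epsilon/m$. In what follows $n$ is sufficiently large, and in particular $\Gal(LM_n/M_n)=\Delta$.

There is a monic $P_n\in M_n[X]$ congruent to $\prod_{g\in\Delta}(X-s_g^{(n)})$ modulo $t_1^{1/2}$. For $g\neq h$, the numbers $v^1(s_g^{(n)}-s_h^{(n)})$ tend to $0$. By Hensel's lemma, for each $g$ the polynomial $P_n$ has exactly one root $z_{n,g}\equiv s_g^{(n)}\bmod t_1^{1/3}$. The group $\G_{M_\infty}$ permutes these roots as it permutes the $s_g$. So $z_n=z_{n,1}$ generates $LM_\infty$ over $M_\infty$.

Since $z_{n+1}^p\equiv z_n\bmod t_1^{1/3}$, Krasner's lemma gives $z_n\in M_{n+1}(z_{n+1})$. The fields $M_n(z_n)$ therefore increase, and they eventually contain $L$. Comparing degrees gives $M_n(z_n)=LM_n$.

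Now $v(z_n)=\epsilon/(mp^n)$ and $v(z_{n,g}/z_n-1)=v(s_g/s-1)/p^n$. Hence $\G_\cK^{(i)}$ and $\G_{M_n}^{(i/p^n)}$ have the same image in $\Delta$. Moreover,
$$\varphi_{M_n/M}(i/p^n)=\sum_{\zeta^{p^n}=1}\min\{i/p^n,v(\zeta-1)\}=\min_{0\leqslant a\leqslant n}\bigl(a\,v(p)+i/p^a\bigr)=\Phi(i).$$
By R2), the common image is that of $\G_{M_n}\cap\G_K^{(\Phi(i))}$. By compactness, for $n\gg0$ this is the image of $\G_{M_\infty}\cap\G_K^{(\Phi(i))}$. Since $L$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Two towers}\label{S5.2}
A single tower loses information at its own breaks, so we use a second one. Let $K'=K(\pi)$, where $\pi^p+t_N\pi^{p-1}=t_N$. This field has local parameters $t_1,\dots,t_{N-1},\pi$. Denote by $M'$, $M_n'$ and $\cK'$ the objects attached to it in Sect.\,\ref{S5.1}. We continue to measure all indices and exponents by $v$.

The numbers $g(\pi)/\pi-1$ are the roots of
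$$(1+Y)^p-1+(t_N/\pi)\bigl((1+Y)^{p-1}-1\bigr).$$
The Newton polygon shows that the non-zero roots have valuation $\epsilon/p$. Therefore
$$\varphi_{M'/M}(i)=\min\{pi,\ i+(1-1/p)\epsilon\}.$$
Put $\Phi'=\varphi_{M'/M}\circ\Phi$. Let $\cF$ and $\cF'$ be the series of Sect.\,\ref{S2.2} for $\cK$ and $\cK'$. We regard their coefficients as elements of $\F_p[[\G_K]]_{\bar k}$.

\begin{Thm}\label{T5.2}
Let $j=\Phi(i)=\Phi'(i')>0$. Then $\G_K^{(j)}$ is topologically generated by $\G_\cK^{(i)}$ and $\G_{\cK'}^{(i')}$. Consequently, the kernel of $\F_p[[\G_K]]\to\F_p[[\G_K/\G_K^{(j)}]]$ is generated, as a closed left ideal, by the coordinates of the $\cF_\gamma$ with $\gamma\geqslant i$ and of the $\cF'_\gamma$ with $\gamma\geqslant i'$.
\end{Thm}

\begin{proof}
By Proposition \ref{P5.1} and R2), the two subgroups are the intersections of $\G_K^{(j)}$ with $\G_{M_\infty}$ and with $\G_{M'_\infty}$. Let $U$ be the closed subgroup that they generate.

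The values of the functions $\varphi_{M_n/M}$ at their vertices lie in
$$\mathfrak B=\Bigl\{\Bigl(a+\frac p{p-1}\Bigr)v(p)\ \Big|\ a\in\Z_{\geqslant0}\Bigr\}.$$
For the functions $\varphi_{M_n'/M}$ they lie in
$$\mathfrak B'=\{\epsilon\}\cup\bigl(\mathfrak B+(1-1/p)\epsilon\bigr).$$
These sets are disjoint, because $0<\epsilon\leqslant v(p)$.

Let $r\geqslant j$. Suppose first that $r\notin\mathfrak B$, and let $r'$ be the least element of $\mathfrak B$ greater than $r$. By R1), the inclusion $M_n\to\bar K$ has the same orbit under $\G_K^{(r)}$ and under $\G_K^{(r')}$, for every $n$. By compactness,
$$\G_K^{(r)}=\G_K^{(r')}\bigl(\G_K^{(r)}\cap\G_{M_\infty}\bigr)\subset\G_K^{(r')}U .$$
If $r\in\mathfrak B$, then $r\notin\mathfrak B'$, and the second tower gives the same inclusion for some $r'>r$.

Let $L/M$ be a finite Galois extension. Descending induction over its finitely many breaks $r\geqslant j$ now shows that $U$ and $\G_K^{(j)}$ have the same image in $\Gal(L/M)$. Hence $U=\G_K^{(j)}$. The last claim follows from Corollary \ref{C3.2}a) for $\cK$ and $\cK'$.
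\end{proof}

In particular, the largest break of any finite $\F_p[\G_K]$-module can be computed by applying \eqref{E4.1} to its Frobenius matrices over $\cK$ and $\cK'$.

\begin{thebibliography}{99}

\bibitem{A95} V.\,Abrashkin, \emph{Ramification filtration of the Galois group of a local field}, Amer. Math. Soc. Transl. Ser.\,2, {\bf 166} (1995), 35--100.

\bibitem{A98} V.\,Abrashkin, \emph{A ramification filtration of the Galois group of a local field. III}, Izv. Math. {\bf 62} (1998), 857--900.

\bibitem{A02} V.\,Abrashkin, \emph{Ramification theory for higher dimensional local fields}, Contemp. Math. {\bf 300} (2002), 1--16.

\bibitem{A04} V.\,Abrashkin, \emph{Towards explicit description of ramification filtration in the 2-dimensional case}, J. Th\'eor. Nombres Bordeaux {\bf 16} (2004), 293--333.

\bibitem{A07} V.\,Abrashkin, \emph{An analogue of the field-of-norms functor and of the Grothendieck conjecture}, J. Algebraic Geom. {\bf 16} (2007), 671--730; numbering as in arXiv:math/0503200.

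\bibitem{Def} V.\,Abrashkin, \emph{Ramification filtration via deformations}, arXiv:1701.02207.

\bibitem{Def2} V.\,Abrashkin, \emph{Ramification filtration via deformations, II}, arXiv:2402.04053.

\bibitem{Diff} V.\,Abrashkin, \emph{Ramification filtration and differential forms}, arXiv:2105.11968.

\bibitem{A24} V.\,Abrashkin, \emph{Galois groups of $p$-extensions of higher local fields}, J. Th\'eor. Nombres Bordeaux {\bf 36} (2024), 671--724.

\bibitem{De} P.\,Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem{Im} K.\,Imai, \emph{Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices}, arXiv:2508.21312.

\bibitem{Ke} K.\,Kedlaya, \emph{On the algebraicity of generalized power series}, arXiv:1508.01836.

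\bibitem{Po} B.\,Poonen, \emph{Maximally complete fields}, Enseign. Math. {\bf 39} (1993), 87--106.

\bibitem{Sch} A.\,J.\,Scholl, \emph{Higher fields of norms and $(\phi,\Gamma)$-modules}, Doc. Math., Extra Vol. (2006), 685--709.

\bibitem{Scho} P.\,Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES {\bf 116} (2012), 245--313.

\bibitem{Se} J.-P.\,Serre, \emph{Galois Cohomology}, Springer, Berlin, 1997.

\bibitem{Zh} I.\,Zhukov, \emph{An approach to higher ramification theory}, Geom. Topol. Monogr. {\bf 3} (2000), 143--150.

\end{thebibliography}

\end{document}
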